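\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tS}{\widetilde{S}}
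\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\np}{\mathrm{n}_{+}}
\newcommand{\nm}{\mathrm{n}_{-}}
\newcommand{\nn}{\mathrm{n}_{\geq}}
\newcommand{\nus}{\nu_{\mathrm{sym}}}
\newcommand{\nud}{\nu_{\mathrm{def}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{Dissipative second order realizations of least order --\\
Restoring definite damping in positive real balanced truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the transfer functions of co-located second order systems with positive definite mass and stiffness matrices and a positive semidefinite damping matrix, and we give an exact formula for the least number of degrees of freedom. No semi-simplicity is assumed. We then show that positive real balanced truncation, with its gap metric error bound, never leaves this class, and that it also preserves positive definite damping. This answers a question of Dorschky, Reis and Voigt. For $m$ inputs and $2r$ retained states, at most $2r-m$ degrees of freedom are needed, and at most $m$ more than if indefinite damping is allowed. Both bounds are attained. The first cannot be lowered by any reduction method whose error bound vanishes with the truncated characteristic values.
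\end{abstract}

\section{Introduction}

The subject of this article is the class of linear systems
\begin{equation}\label{eq:so}
M\ddot p(t)+D\dot p(t)+Kp(t)=Bu(t),\qquad y(t)=B\T\dot p(t),
\end{equation}
where $M,D,K\in\R^{n\times n}$ are symmetric, $M,K>0$, and $B\in\R^{n\times m}$. The transfer function is
\[
\bG(s)=sB\T\bL(s)^{-1}B,\qquad \bL(s):=s^2M+sD+K .
\]
We call \eqref{eq:so} a \emph{second order realization} of $\bG$ of \emph{order} $n$. It is \emph{dissipative} if $D\geq0$ and \emph{strictly dissipative} if $D>0$. Models of mechanical structures are dissipative and often have very large order. A reduced model should be dissipative again, have small order, and come with an a~priori error bound.

Several second order variants of balanced truncation and interpolation keep the definiteness of the coefficients, but they come without such a bound; see \cite{BBD,RS,ReW}. \textsc{Dorschky}, \textsc{Reis} and \textsc{Voigt} \cite{DRV} obtained a bound in the gap metric by applying positive real balanced truncation to a first order form of \eqref{eq:so} and recovering the second order structure afterwards. Their main theorem \cite[Thm.~6.7]{DRV} concerns a minimal reduced system with $2r$ states and semi-simple zeros. It states that a second order realization of order $r$ exists if and only if the sign characteristics of the real zeros satisfy an ordering condition. If the condition fails, they add states, which may double the order. In both cases the reduced damping matrix may be indefinite, as it is in their numerical example. They obtain a definite one for overdamped systems, and they close by asking how definiteness can be restored in general and which properties guarantee it. We are not aware of a later answer.

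The question is one of network synthesis under a constraint. Every proper symmetric positive real function has a minimal realization that is both internally symmetric and internally passive \cite{Wil,RW}, and the least numbers of the two kinds of energy storage elements are known \cite{Hug}. Such realizations, however, dissipate through both kinds of states, whereas \eqref{eq:so} dissipates through the velocities only. One should therefore expect surplus states, as in symmetric Darlington synthesis \cite{AV,BEGO}. We determine exactly when finitely many suffice, and how many.

\medskip\noindent
{\bf The results in a nutshell.} Write $\nus(\bG)\leq\nu(\bG)\leq\nud(\bG)$ for the least order of an arbitrary, a dissipative and a strictly dissipative second order realization of $\bG$. We take $\bG$ to be invertible, which for \eqref{eq:so} means $\rank B=m$. As explained in \cite[Rem.~3.1]{DRV}, this is no restriction.

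\emph{Step 1: Existence.} A dissipative second order realization exists if and only if $\bG$ is symmetric and positive real, $\bG(0)=\bG(\infty)=0$, and
\begin{equation}\label{eq:end}
\bG(\tau)+\bG(-\tau)\leq0\quad\text{for all sufficiently small and all sufficiently large }\tau>0 .
\end{equation}

\emph{Step 2: Least order.} Let $[\cA,\cB,\cC]$ be a minimal realization, and let $S=S\T$ satisfy $S\cA=\cA\T S$ and $\cC=\cB\T S$. If $\np$ counts positive eigenvalues, then
\begin{equation}\label{eq:formula}
\nu(\bG)=\max_{\tau}\Big(\np\big(S(\cA+\tau I)\big)+\np\big(\bG(\tau)+\bG(-\tau)\big)\Big),
\end{equation}
where $\tau>0$ and $-\tau$ is not a pole of $\bG$ (Theorem~\ref{thm:main}). Similar formulas hold for $\nud$ and $\nus$ (Theorem~\ref{thm:variants}). The formula for $\nus$ removes the minimality and semi-simplicity assumptions from the criterion of \cite{DRV} and gives the exact number of states to be added.

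\emph{Step 3: Reduced systems.} Every transfer function $\tG$ obtained from a dissipative system by positive real balanced truncation satisfies the conditions of Step~1. If $2r$ states are retained, then
\begin{equation}\label{eq:bounds}
\nu(\tG)\leq\min\{\nus(\tG)+m,\ 2r-m\},
\end{equation}
and the same bound holds for $\nud(\tG)$ if $D>0$ (Theorem~\ref{thm:red}). In particular, whenever the theorem of \cite{DRV} gives order $r$ with possibly indefinite damping, order $r+m$ suffices for semidefinite damping.

\emph{Step 4: Optimality.} Both terms in \eqref{eq:bounds} are attained. One might hope that some other method achieves order $r$ with an error bound of the same kind. This is impossible: no order below $2r-m$ can be guaranteed (Theorem~\ref{thm:sharp}).

Two devices in the proofs are taken from \cite{DRV}, where they build on work of \textsc{Lancaster} and \textsc{Zaballa} \cite{LZ}: pairing real eigenvalues of opposite type, and appending decoupled real modes. The new point is to apply them to the pencil $S\cA-\lambda S\cA^{-1}$. This controls the damping matrix directly, and the definiteness of $M$ and $K$ then follows from stability.

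\medskip\noindent
{\bf Outline of the article.} Section~\ref{sec:pr} recalls positive real systems and the truncation method, and Section~\ref{sec:ila} provides tools from indefinite linear algebra. The main theorem is proved in Section~\ref{sec:main} and adapted to definite and to indefinite damping in Section~\ref{sec:variants}. Section~\ref{sec:red} treats the reduced systems, and Section~\ref{sec:sharp} shows that the bounds are optimal. Section~\ref{sec:num} collects the constructions in a procedure.

\medskip\noindent
{\bf Notations.} For a symmetric matrix $F$, the numbers of positive, negative and nonnegative eigenvalues are $\np(F)$, $\nm(F)$ and $\nn(F)$. A matrix is \emph{Hurwitz} if its eigenvalues have negative real part. The gap metric is denoted by $\delta_g$. We use without comment that $Fx=0$ if $F$ is semidefinite and $x^*Fx=0$. Real subspaces are complexified where needed.

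\section{Positive real systems and their balanced truncation}\label{sec:pr}

We write $[\cA,\cB,\cC]$ for the system $\dot x=\cA x+\cB u$, $y=\cC x$. It is \emph{internally symmetric} with respect to an invertible matrix $S=S\T$ if $S\cA=\cA\T S$ and $\cC=\cB\T S$. A minimal realization of a symmetric function $\bG$ is internally symmetric with respect to a unique $S$ \cite{Wil}. The numbers $N^{+}:=\np(S)$ and $N^{-}:=\nm(S)$ depend only on $\bG$, and $N=N^++N^-$ is its McMillan degree.

A rational function $\bG$ is \emph{positive real} if it has no poles and satisfies $\bG(s)+\bG(s)^*\geq0$ for $\re s>0$. By the positive real lemma \cite{AV}, a minimal realization then admits some $P>0$ with
\begin{equation}\label{eq:kyp}
\cA\T P+P\cA\leq0,\qquad P\cB=\cC\T .
\end{equation}
Conversely, a solution $P\geq0$ of \eqref{eq:kyp} for any realization implies positive realness.

\begin{definition}
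A function $\bG\in\R(s)^{m\times m}$ is \emph{admissible} if it is invertible, symmetric and positive real, and $\bG(0)=\bG(\infty)=0$.
\end{definition}

\begin{lemma}\label{lem:adm}
Let $[\cA,\cB,\cC]$ be a minimal realization of an admissible $\bG$. Then $\cA$ is invertible with spectrum in the closed left half-plane, $\cA-\cB\cC$ is Hurwitz, and
\[
\cC\cA^{-1}\cB=0,\qquad \cC\cB>0,\qquad \cC\cA\cB\leq0 .
\]
Moreover, $\bH(s):=\bG(s)/s=\cC\cA^{-1}(sI-\cA)^{-1}\cB$ is positive definite for all real $s\geq0$.
\end{lemma}

\begin{proof}
The eigenvalues of $\cA$ are the poles of $\bG$, and $\cC\cA^{-1}\cB=-\bG(0)=0$. This also gives the expression for $\bH$. Let $P>0$ solve \eqref{eq:kyp}. Then $(\cA-\cB\cC)\T P+P(\cA-\cB\cC)\leq-2\cC\T\cC$, so $\cA-\cB\cC$ is Hurwitz by observability. Since $\bG$ is invertible, $\cB$ has rank $m$. Hence $\cC\cB=\cB\T P\cB>0$, and $\cC\cA\cB=\cB\T P\cA\cB\leq0$. For $s>0$ and $X=(sI-\cA)^{-1}\cB$ we have $\bG(s)=X\T P(sI-\cA)X\geq sX\T PX$. Thus $\bH(s)\geq X\T PX>0$, and these inequalities persist at $s=0$.
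\end{proof}

The \emph{companion form} of \eqref{eq:so} has the state $(p,\dot p)$. It is internally symmetric with respect to $S=\diag(-K,M)$, and
\begin{equation}\label{eq:comp}
S\cA=\begin{bmatrix}0&-K\\-K&-D\end{bmatrix},\quad
S\cA^{-1}=\begin{bmatrix}D&M\\M&0\end{bmatrix},\quad
S\cB=\begin{bmatrix}0\\B\end{bmatrix},\quad
S\cA^{-1}\cB=\begin{bmatrix}B\\0\end{bmatrix}.
\end{equation}
If $D\geq0$, then $P=\diag(K,M)$ solves \eqref{eq:kyp}.

We now recall the truncation method of \cite[Sec.~3]{DRV}. Let \eqref{eq:so} be dissipative with $\rank B=m$. After a change of coordinates, $M=I$ and $K=RR\T$ with $R$ invertible. The state $(R\T p,\dot p)$ leads to
\begin{equation}\label{eq:full}
\cA=\begin{bmatrix}0&R\T\\-R&-D\end{bmatrix},\qquad \cB=\cC\T=\begin{bmatrix}0\\B\end{bmatrix},
\end{equation}
which is internally symmetric with respect to $\sS=\diag(-I_n,I_n)$. The identity solves \eqref{eq:kyp}. Fix any solution $P=L\T L$ with $0\leq P\leq I$. In \cite{DRV} it is the minimal positive semidefinite solution, and the moduli of the eigenvalues of $L\sS L\T$ are then the \emph{positive real characteristic values}.

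Choose a set of nonzero moduli that contains $1$. Let the orthonormal columns of $U_1$ span the eigenspaces of $L\sS L\T$ for all eigenvalues with modulus in this set, so that
\[
L\sS L\T U_1=U_1\tS\Sigma,\qquad \tS=\diag(-I_{r^-},I_{r^+}),\qquad 0<\Sigma\leq I\ \text{ diagonal}.
\]
With $V:=\sS L\T U_1\Sigma^{-1/2}$ and $W:=\sS V\tS$, the reduced system is
\begin{equation}\label{eq:red}
[\tA,\tB,\tC]:=[W\T\cA V,\ W\T\cB,\ \cC V],
\end{equation}
and $\tG$ denotes its transfer function. This covers all truncations considered in \cite{DRV}, and we do not require $r^-=r^+$. One checks directly that
\begin{equation}\label{eq:VW}
W\T V=I,\qquad V\T\sS V=\tS,\qquad PV=W\Sigma,\qquad \sS PV=V\tS\Sigma .
\end{equation}
Moreover, $\im V$ is the sum of the eigenspaces of $\sS P$ for the retained eigenvalues.

\begin{theorem}[{\cite[Thm.~3.2]{DRV}, based on \cite[Cor.~2.2]{GO}}]\label{thm:gap}
Let \eqref{eq:full} be stabilizable, let $P$ be the minimal solution, and retain for each sign the eigenvalues of largest modulus. Then $\delta_g(\bG,\tG)$ is at most twice the sum of the discarded characteristic values. If only zero values are discarded, then \eqref{eq:red} is a minimal realization of $\bG$.
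\end{theorem}

\section{Tools from indefinite linear algebra}\label{sec:ila}

We use the following standard facts. The number $\np$ is monotone and lower semicontinuous. Neither $\np$ nor $\nn$ increases under restriction to a subspace. Inertia is additive over an invertible diagonal block and its Schur complement. Finally, if $Z$ has full column rank $m$ and the columns of $Z_\perp$ are a basis of $\ker Z\T$, then \cite{CC}
\begin{equation}\label{eq:border}
\begin{bmatrix}F&Z\\Z\T&0\end{bmatrix}\quad\text{is congruent to}\quad\diag(Z_\perp\T FZ_\perp,\ I_m,\ -I_m).
\end{equation}

\begin{lemma}\label{lem:homotopy}
If $F$ and $FT$ are symmetric and $T$ has no eigenvalue in $(-\infty,0]$, then $F$ and $FT$ have the same inertia.
\end{lemma}

\begin{proof}
The matrices $F((1-t)I+tT)$, $t\in[0,1]$, are symmetric and have constant rank.
\end{proof}

Let $F_0$ and $F$ be real symmetric, with $F_0$ invertible and $F_0^{-1}F$ diagonalizable over $\mathbb C$. By \cite[Sec.~I.5, Thm.~5.3]{GLR}, a real congruence turns $(F_0,F)$ into a direct sum of $1\times1$ pairs $(1,\lambda_j^+)$ and $(-1,-\lambda_j^-)$ and of $2\times 2$ pairs
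\begin{equation}\label{eq:block}
\left(\begin{bmatrix}0&1\\1&0\end{bmatrix},\ \begin{bmatrix}-\eta&\zeta\\ \zeta&\eta\end{bmatrix}\right),\qquad\eta>0 .
\end{equation}
The $\lambda_j^+$ and $\lambda_j^-$ are the real eigenvalues of \emph{positive} and \emph{negative type}. We list each family in increasing order. If there are $h$ blocks \eqref{eq:block}, then for real $\lambda$
\begin{equation}\label{eq:count}
\np(F-\lambda F_0)=h+\#\{j:\lambda_j^+>\lambda\}+\#\{j:\lambda_j^-<\lambda\}.
\end{equation}
Suppose that $\np(F_0)=\nm(F_0)=k$. Then both families have $k-h$ members, and
\begin{equation}\label{eq:match}
\np(F-\lambda F_0)\leq k\ \text{ for all }\lambda\in\R\quad\Longleftrightarrow\quad\lambda_j^+\leq\lambda_j^-\ \text{ for all }j .
\end{equation}
Indeed, under the right-hand condition no index is counted twice in \eqref{eq:count}. If instead $\lambda_j^-<\lambda<\lambda_j^+$, the count is at least $h+(k-h-j+1)+j=k+1$.

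The next lemma is a subspace version of Finsler's lemma \cite{Fin} with a linear constraint.

\begin{lemma}\label{lem:finsler}
Let $F_0,F\in\R^{2k\times2k}$ be symmetric with $\np(F_0)=\nm(F_0)=k$, let $\cB\in\R^{2k\times m}$, and put
\begin{equation}\label{eq:PiF}
\Pi_F(\lambda):=\begin{bmatrix}F-\lambda F_0&F_0\cB\\ \cB\T F_0&0\end{bmatrix}.
\end{equation}
\begin{enumerate}[a)]
\item If $\np(\Pi_F(\lambda))\leq k$ for all $\lambda\in\R$, then there is some $Y\in\R^{2k\times k}$ of rank $k$ with
\[
Y\T F_0Y=0,\qquad Y\T FY\leq0,\qquad\im\cB\subseteq\im Y .
\]
\item If $\nn(\Pi_F(\lambda))\leq k$ for all $\lambda\in\R$, $\cB\T F_0\cB=0$ and $\cB\T F\cB<0$, then $Y$ can be chosen with $Y\T FY<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Put $Z:=F_0\cB$. The discriminant of the characteristic polynomial of $F_0^{-1}F'$ is a nonzero polynomial in the entries of the symmetric matrix $F'$. Hence, for each integer $i\geq1$, there is some $0<E_i<i^{-1}I$ such that $F_i:=F+iZZ\T-E_i$ makes the eigenvalues of $F_0^{-1}F_i$ simple. By monotonicity and a Schur complement,
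\[
\np(F_i-\lambda F_0)\leq\np\begin{bmatrix}F-\lambda F_0&Z\\Z\T&-i^{-1}I\end{bmatrix}\leq\np(\Pi_F(\lambda))\leq k .
\]
So \eqref{eq:match} applies to $(F_0,F_i)$. In the canonical basis, take the first basis vector of each block \eqref{eq:block} and, for each $j$, the sum of the basis vectors belonging to $\lambda_j^+$ and $\lambda_j^-$. These $k$ vectors are mutually orthogonal for both forms. On each of them $F_0$ vanishes, and $F_i$ takes the value $-\eta$ or $\lambda_j^+-\lambda_j^-$. An orthonormal basis $Y_i$ of their span therefore satisfies
\[
Y_i\T F_0Y_i=0,\qquad Y_i\T FY_i+i\,(Z\T Y_i)\T(Z\T Y_i)\leq i^{-1}I .
\]
An accumulation point $Y$ of the $Y_i$ has orthonormal columns, and $Y\T F_0Y=0$, $Y\T FY\leq0$, $Z\T Y=0$. By dimension, $\im Y$ is its own $F_0$-orthogonal complement. Thus $\cB\T F_0Y=0$ gives $\im\cB\subseteq\im Y$.

b) Choose $\varepsilon_0>0$ such that $F':=F+\varepsilon_0I$ satisfies $\cB\T F'\cB<0$. For large $|\lambda|$, the matrix $F'-\lambda F_0$ is invertible with $k$ positive eigenvalues. Its Schur complement in $\Pi_{F'}(\lambda)$ is
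\[
\cB\T F_0(\lambda F_0-F')^{-1}F_0\cB=\lambda^{-2}\cB\T F'\cB+O(|\lambda|^{-3})<0 .
\]
So $\np(\Pi_{F'}(\lambda))=k$ outside a compact interval. On that interval, the $(k+1)$st largest eigenvalue of $\Pi_F(\lambda)$ is continuous and negative, hence at most $-\varepsilon$ for some $\varepsilon\in(0,\varepsilon_0]$. Therefore $\np(\Pi_{F+\varepsilon I}(\lambda))\leq k$ for all $\lambda$, and a) applies to $F+\varepsilon I$.
\end{proof}

To compare different realizations of one function, we use Loewner matrices, cf.\ \cite{MA}.

\begin{lemma}\label{lem:loewner}
Let $[\cA,\cB,\cC]$ be a realization of $\bG$ that is internally symmetric with respect to $S$. Assume that $\cA$ is invertible and $\bG(0)=0$.
\begin{enumerate}[a)]
\item Let $s_1,\dots,s_q>0$ be distinct and not eigenvalues of $\cA$, and put
\[
X:=\big[(s_1I-\cA)^{-1}\cB,\ \dots,\ (s_qI-\cA)^{-1}\cB\big].
\]
The blocks of $X\T S\cA^jX$, $j=-1,0,1$, and of $X\T S\cA^j\cB$, $j=-1,0$, are respectively
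\[
-\frac{s_i^j\bG(s_i)-s_l^j\bG(s_l)}{s_i-s_l}\qquad\text{and}\qquad s_i^j\bG(s_i),
\]
where the quotient is read as a derivative for $i=l$. If the realization is minimal and $q=N$, then $X$ has full row rank.
\item If $[\cA_0,\cB_0,\cC_0]$ is a minimal realization of $\bG$ with symmetry matrix $S_0$, then there is an injective matrix $J$ such that
\[
J\T S\cA^jJ=S_0\cA_0^j\quad(j=-1,0,1),\qquad J\T S\cA^j\cB=S_0\cA_0^j\cB_0\quad(j=-1,0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) The function $\cC\cA^j(sI-\cA)^{-1}\cB$ equals $s^j\bG(s)$ for $j=-1,0$, and $s\bG(s)-\cC\cB$ for $j=1$. The formulas follow from internal symmetry and the resolvent identity. By partial fractions, $\im X$ contains the columns of $f(\cA)\prod_i(s_iI-\cA)^{-1}\cB$ for all polynomials $f$ of degree less than $q$. Controllability gives the rank statement.

b) Form $X$ and $X_0$ with the same $N$ points, and put $J:=XX_0^\dagger$ with a right inverse $X_0^\dagger$ of $X_0$. The identities follow from a). The matrix $J$ is injective since $J\T SJ=S_0$ is invertible.
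\end{proof}

\section{Construction of dissipative realizations of least order}\label{sec:main}

Second order structure corresponds to a subspace of half dimension on which $S\cA^{-1}$ vanishes, namely the space of velocities. We first make this precise.

\begin{lemma}\label{lem:form}
Let $[\cA,\cB,\cC]$ have $2k$ states and be internally symmetric with respect to $S$, with $\cA$ invertible. Let $Y\in\R^{2k\times k}$ be such that $Y\T S\cA^{-1}Y=0$, $\im\cB\subseteq\im Y$, and $Y\T SY$ is invertible. Then a state space transformation, acting on $S$ by congruence, leads to the companion form \eqref{eq:comp} with
\begin{equation}\label{eq:MDK}
M=Y\T SY,\qquad D=-Y\T S\cA Y,\qquad K=-M(Y\T S\cA^{-2}Y)^{-1}M,\qquad B=Y\T S\cB .
\end{equation}
Here $M$ and $K$ are invertible, though not necessarily definite.
\end{lemma}

\begin{proof}
The columns of $U:=\cA^{-1}Y$ span the $S$-orthogonal complement of $\im Y$. Since $M$ is invertible, so are $[U,Y]$ and $K_1:=U\T SU=Y\T S\cA^{-2}Y$. Further, $U\T S\cA U=0$, $U\T S\cA Y=M$ and $U\T S\cB=0$. For $T:=[UK_1^{-1}M,\ Y]$ we obtain $T\T ST=\diag(-K,M)$, and $T\T S\cA T$ and $T\T S\cB$ are the first and third matrices in \eqref{eq:comp}.
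\end{proof}

To an internally symmetric system with invertible $\cA$ we associate two pencils of the form \eqref{eq:PiF}:
\[
\Pi(\lambda):=\begin{bmatrix}S\cA-\lambda S\cA^{-1}&S\cA^{-1}\cB\\ \cC\cA^{-1}&0\end{bmatrix},\qquad
\Psi(\lambda):=\begin{bmatrix}-S-\lambda S\cA^{-1}&S\cA^{-1}\cB\\ \cC\cA^{-1}&0\end{bmatrix}.
\]
Unless stated otherwise, they are formed from a minimal realization of $\bG$. Only $\Pi$ is needed for the main theorem, but the next two lemmas also prepare Section~\ref{sec:variants}.

\begin{lemma}\label{lem:lower}
Let an admissible $\bG$ have a second order realization \eqref{eq:so} of order $n$, and let $\lambda\in\R$. Then $\nn(\Psi(\lambda))\leq n$. If $D\geq0$, then $\np(\Pi(\lambda))\leq n$. If $D>0$, then $\nn(\Pi(\lambda))\leq n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:loewner}~b), it suffices to consider the companion form. There both pencils have the shape
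\[
\begin{bmatrix}*&*&B\\ *&-E&0\\B\T&0&0\end{bmatrix},
\]
with $E=D$ for $\Pi$ and $E=M$ for $\Psi$. If $E\geq0$, this matrix of size $2n+m$ is negative semidefinite on a subspace of dimension $n+m$. Hence $\np\leq n$. If $E>0$, we apply \eqref{eq:border}, noting that $\rank B=m$. The kernel of $[B\T,0]$ has dimension $2n-m$ and contains an $n$-dimensional subspace on which the form is negative definite. Hence $\nn\leq m+(n-m)=n$.
\end{proof}

\begin{lemma}\label{lem:aug}
Let $[\cA,\cB,\cC]$ be a minimal realization of an admissible $\bG$. Let $c(\lambda)$ be one of the counts $\np(\Pi(\lambda))$, $\nn(\Pi(\lambda))$, $\nn(\Psi(\lambda))$. Assume that, for some $0<\alpha<1<\beta$,
\begin{equation}\label{eq:tails}
c(\lambda)\leq N^-\ \text{ for }\lambda\leq\alpha,\qquad c(\lambda)\leq N^+\ \text{ for }\lambda\geq\beta .
\end{equation}
Let $k\geq\max\{N^-,N^+,\max_\lambda c(\lambda)\}$. Choose diagonal matrices $\Delta_-$ and $\Delta_+$ of sizes $k-N^-$ and $k-N^+$, with distinct entries in $(0,\alpha)$ and $(\beta,\infty)$ respectively, and put
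\begin{equation}\label{eq:aug}
\hA=\diag(\cA,-\Delta_-,-\Delta_+),\quad\hS=\diag(S,-I,I),\quad\hB=\begin{bmatrix}\cB\\0\\0\end{bmatrix},\quad\hC=\hB\T\hS .
\end{equation}
This system realizes $\bG$, and its count is at most $k$ for all $\lambda\in\R$. Each of $\hS$ and $\hS\hA^{-1}$ has $k$ positive and $k$ negative eigenvalues.
\end{lemma}

\begin{proof}
An entry $a$ of $\Delta_-$ appends the diagonal entry $a-\lambda/a$ to $\Pi(\lambda)$ and $1-\lambda/a$ to $\Psi(\lambda)$. Both are negative for $\lambda\geq\alpha$. An entry $b$ of $\Delta_+$ appends $\lambda/b-b$ and $\lambda/b-1$, which are negative for $\lambda\leq\beta$. So the new count is at most $N^-+(k-N^-)$ for $\lambda\leq\alpha$, equals $c(\lambda)$ on $[\alpha,\beta]$, and is at most $N^++(k-N^+)$ for $\lambda\geq\beta$. By Lemma~\ref{lem:homotopy}, $\hS\hA^{-1}$ has the inertia of $-\hS$.
\end{proof}

We can now prove the main result.

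\begin{theorem}\label{thm:main}
For an invertible $\bG\in\R(s)^{m\times m}$, the following are equivalent:
\begin{enumerate}[i)]
\item $\bG$ has a dissipative second order realization.
\item $\bG$ is admissible and satisfies \eqref{eq:end}.
\end{enumerate}
In this case $\nu(\bG)=\max_{\lambda\in\R}\np(\Pi(\lambda))$, and this number is given by \eqref{eq:formula}. If $\bG$ has no poles on the imaginary axis, then it has an asymptotically stable dissipative realization of order $\nu(\bG)$.
\end{theorem}

\begin{proof}
\emph{Step 1: i) implies ii), and the lower bound.} Admissibility follows from the companion form. For small and for large $\tau>0$ we have $\bL(\tau)\geq\bL(-\tau)>0$, since $K,M>0$ and $D\geq0$. Hence
\[
\bG(\tau)+\bG(-\tau)=\tau B\T\big(\bL(\tau)^{-1}-\bL(-\tau)^{-1}\big)B\leq0 .
\]
Lemma~\ref{lem:lower} gives $\nu(\bG)\geq\max_\lambda\np(\Pi(\lambda))$.

From now on assume ii). Put $c(\lambda):=\np(\Pi(\lambda))$ and $k:=\max_\lambda c(\lambda)$. We construct a dissipative realization of order $k$.

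\emph{Step 2: The inertia along the real line.} If $\lambda$ is not an eigenvalue of $\cA^2$, then $S\cA-\lambda S\cA^{-1}$ is invertible, and its Schur complement in $\Pi(\lambda)$ is
\[
\Phi(\lambda):=\cC\cA^{-1}(\lambda I-\cA^2)^{-1}\cB .
\]
Using $\cC\cA^{-1}\cB=0$, we find
\begin{equation}\label{eq:Phi}
\bG(s)+\bG(-s)=2\cC\cA(s^2I-\cA^2)^{-1}\cB=2s^2\Phi(s^2).
\end{equation}

Let first $\lambda=-\omega^2<0$. The matrix $-(\cA+\omega^2\cA^{-1})$ is invertible with spectrum in the closed right half-plane. By Lemma~\ref{lem:homotopy}, $S\cA-\lambda S\cA^{-1}$ has the inertia of $-S$. Positive realness and \eqref{eq:Phi} give $\Phi(\lambda)\leq0$. Thus $c(\lambda)=N^-$.

Next let $\lambda=\tau^2$ with $\tau>0$. We have $S\cA-\tau^2S\cA^{-1}=S(\cA+\tau I)(I-\tau\cA^{-1})$. By Lemma~\ref{lem:homotopy},
\begin{equation}\label{eq:same}
S\cA-\tau^2S\cA^{-1}\ \text{ and }\ S(\cA+\tau I)\ \text{ have the same inertia for every }\tau>0 .
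\end{equation}
If $-\tau$ is not a pole, it follows that
\[
c(\tau^2)=\np\big(S(\cA+\tau I)\big)+\np\big(\bG(\tau)+\bG(-\tau)\big).
\]
For small $\tau$ the first term is $\np(S\cA)=N^-$, and for large $\tau$ it is $N^+$. In both ranges the second term vanishes by \eqref{eq:end}.

We have omitted only finitely many values of $\lambda$, and $c$ is lower semicontinuous. Hence \eqref{eq:tails} holds, $k\geq\max\{N^-,N^+\}$, and $k$ equals the right-hand side of \eqref{eq:formula}.

\emph{Step 3: The velocity space.} Form the system \eqref{eq:aug}. Lemma~\ref{lem:finsler}~a), with $F_0=\hS\hA^{-1}$ and $F=\hS\hA$, gives some $Y\in\R^{2k\times k}$ of rank $k$ with
\[
Y\T\hS\hA^{-1}Y=0,\qquad Y\T\hS\hA Y\leq0,\qquad\im\hB\subseteq\im Y .
\]

\emph{Step 4: $Y\T\hS Y$ is invertible.} Put $\cY:=\im Y$. Its $\hS$-orthogonal complement is $\cU:=\hA^{-1}\cY$, so we must show that $\cU\cap\cY=\{0\}$. Let $x\in\cU\cap\cY$. Then $\hA x\in\cY$, and $x\in\cU$ gives $x\T\hS\hA x=0$. The form $\hS\hA$ is semidefinite on $\cY$, which contains $x$. Therefore $Y\T\hS\hA x=0$, that is, $\hA x\in\cU$.

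So $\cU\cap\cY$ is $\hA$-invariant. It lies in $\ker\hC$, because $\im\hB\subseteq\cY$. Since $[\cA,\cB,\cC]$ is observable, $\cU\cap\cY$ is contained in the span of the appended coordinates. On that span $\hA$ is diagonal with distinct entries, so every nonzero invariant subspace contains a coordinate vector $e$. But $e\T\hS e=\pm1$, whereas $\hS$ vanishes on $\cU\cap\cY$. Hence $\cU\cap\cY=\{0\}$.

\emph{Step 5: $M$ and $K$ are positive definite.} Lemma~\ref{lem:form} brings \eqref{eq:aug} to companion form with invertible $M$, $K$ and with $D\geq0$. In these coordinates $P:=\diag(K,M)$ satisfies \eqref{eq:kyp}. Thus $\cA_c:=\hA-\hB\hC$ satisfies $\cA_c\T P+P\cA_c\leq0$. By Lemma~\ref{lem:adm} and \eqref{eq:aug}, $\cA_c$ is Hurwitz. Consequently
\[
P=-\int_0^\infty e^{t\cA_c\T}(\cA_c\T P+P\cA_c)\,e^{t\cA_c}\,\mathrm dt\geq0 .
\]
As $P$ is invertible, $M,K>0$. This proves i) and $\nu(\bG)\leq k$. The eigenvalues of $\hA$ are the poles of $\bG$ and some negative numbers, which gives the last assertion.
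\end{proof}

The following consequence is the counterpart of the criterion in \cite[Thm.~6.7]{DRV} for semidefinite damping. The zeros of $\bG$ are replaced by the eigenvalues of $\Pi$. By \eqref{eq:Phi}, these are generically the squares of the nonzero zeros of $\bG(s)+\bG(-s)$.

\begin{corollary}\label{cor:signs}
Let $\bG$ satisfy the conditions of Theorem~\ref{thm:main}, and assume that $\cC\cA\cB<0$. Let the columns of $E$ be a basis of $\ker\cC\cA^{-1}\cap\ker\cC\cA$, and put $G_0:=E\T S\cA^{-1}E$ and $G_1:=E\T S\cA E$. Then $G_0$ is invertible, and
\[
\nu(\bG)=m+\max_{\lambda\in\R}\np(G_1-\lambda G_0).
\]
If in addition $N^-=N^+=r$ and $G_0^{-1}G_1$ is diagonalizable, then $\nu(\bG)=r$ if and only if the real eigenvalues of $(G_0,G_1)$ satisfy $\lambda_j^+\leq\lambda_j^-$ for all $j$.
\end{corollary}

\begin{proof}
Since $\cC\cA\cB$ is invertible, $[\cB,E]$ is a basis of $\ker\cC\cA^{-1}$. In this basis $S\cA-\lambda S\cA^{-1}$ restricts to $\diag(\cC\cA\cB,\,G_1-\lambda G_0)$, and \eqref{eq:border} gives the formula. The form $S\cA^{-1}$ vanishes on $\im\cB$, and the orthogonal complement of $\im\cB$ for this form is $\ker\cC\cA^{-1}$. Hence $G_0$ is invertible with $N^--m$ positive and $N^+-m$ negative eigenvalues. Since $\nu(\bG)\geq r$, the last claim follows from \eqref{eq:match}.
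\end{proof}

\section{Definite and indefinite damping}\label{sec:variants}

The strict part of Lemma~\ref{lem:finsler} settles the two neighboring problems. Recall from \eqref{eq:Phi} that $\Phi$ depends only on $\bG$. So does $\cC\cA\cB=\lim_{\lambda\to\infty}\lambda^2\Phi(\lambda)$.

\begin{theorem}\label{thm:variants}
Let $\bG$ be admissible.
\begin{enumerate}[a)]
\item $\bG$ has a second order realization, and $\nus(\bG)=\max_{\lambda\in\R}\nn(\Psi(\lambda))$.
\item $\bG$ has a strictly dissipative second order realization if and only if it has no poles on the imaginary axis, $\Phi(\lambda)<0$ for all $\lambda\leq0$, and $\cC\cA\cB<0$. In this case $\nud(\bG)=\max_{\lambda\in\R}\nn(\Pi(\lambda))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both lower bounds are in Lemma~\ref{lem:lower}.

a) For $\lambda\leq0$, the block $-S(I+\lambda\cA^{-1})$ of $\Psi(\lambda)$ has the inertia of $-S$, by Lemma~\ref{lem:homotopy}. For large $\lambda>0$ it has the inertia of $-S\cA^{-1}$, which is that of $S$. Its Schur complement is $-\bH(-\lambda)$. This is negative definite in both ranges, by Lemma~\ref{lem:adm} and $\bH(-\lambda)=\lambda^{-2}\cC\cB+O(\lambda^{-3})$. So $\Psi(\lambda)$ is invertible in these ranges, with $N^-$ and $N^+$ positive eigenvalues respectively. By continuity at $\lambda=0$, the count $c(\lambda)=\nn(\Psi(\lambda))$ satisfies \eqref{eq:tails}. Moreover, $k:=\max c\geq\max\{N^-,N^+\}$.

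Form \eqref{eq:aug}, and apply Lemma~\ref{lem:finsler}~b) with $F_0=\hS\hA^{-1}$ and $F=-\hS$. This is possible since $\hB\T F_0\hB=0$ and $\hB\T F\hB=-\cC\cB<0$. Lemma~\ref{lem:form} then gives a companion form with $M>0$. As $\diag(-K,M)$ is congruent to $\hS$, it has $k$ negative eigenvalues. Hence $K>0$.

b) If $D>0$, then $\bL(\ri\omega)$ is invertible for all real $\omega$, and \eqref{eq:Phi} gives
\[
\Phi(s^2)=-B\T\bL(-s)^{-1}D\,\bL(s)^{-1}B,\qquad\cC\cA\cB=-B\T M^{-1}DM^{-1}B .
\]
Thus the conditions are necessary. Conversely, they imply that $\cA^2$ has no eigenvalue in $(-\infty,0]$, and that $\Phi(\lambda)<0$ for $\lambda\leq0$ and for large $\lambda$. Step~2 of the preceding proof shows that $\Pi(\lambda)$ is invertible in these ranges, with $N^-$ and $N^+$ positive eigenvalues respectively. So $c(\lambda)=\nn(\Pi(\lambda))$ satisfies \eqref{eq:tails}, and $k:=\max c\geq\max\{N^-,N^+\}$. Now repeat Steps~3--5, using Lemma~\ref{lem:finsler}~b) in Step~3. This gives $D=-Y\T\hS\hA Y>0$ and $M,K>0$.
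\end{proof}

\begin{corollary}\label{cor:bounds}
If an invertible $\bG$ has a dissipative second order realization, then
\[
\max\{N^-,N^+\}\leq\nus(\bG)\leq\nu(\bG)\leq\min\{\nus(\bG)+m,\ N-m\}.
\]
If it has a strictly dissipative one, the same upper bound holds for $\nud(\bG)$.
\end{corollary}

\begin{proof}
The first inequality was shown in the proof of Theorem~\ref{thm:variants}~a). Let $c(\lambda)$ be $\np(\Pi(\lambda))$ in the first case and $\nn(\Pi(\lambda))$ in the second. For $\lambda\leq0$ we have $c(\lambda)\leq N^-\leq\nus(\bG)$. For $\tau>0$, eigenvalue interlacing and \eqref{eq:same} give
\[
c(\tau^2)\leq m+\nn\big(S(\cA+\tau I)\big).
\]
In the companion form of a realization of order $\nus(\bG)$, the matrix $S(\cA+\tau I)$ has the diagonal block $-\tau K<0$. By Lemma~\ref{lem:loewner}~b), it follows that $\nn(S(\cA+\tau I))\leq\nus(\bG)$ for the minimal realization.

For the other bound, note that $\ker\cC\cA^{-1}$ has dimension $N-m$ and contains $\im\cB$. On $\im\cB$ the form $S\cA-\lambda S\cA^{-1}$ is given by $\cC\cA\cB$, which is negative semidefinite in the first case and negative definite in the second. By \eqref{eq:border}, $c(\lambda)\leq m+(N-2m)$.
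\end{proof}

\section{Dissipative realizations of the reduced system}\label{sec:red}

In this section $[\cA,\cB,\cC]$ is the system \eqref{eq:full}, and $[\tA,\tB,\tC]$ is the reduced system \eqref{eq:red}. The second order structure leaves a trace on the states with characteristic value one, and truncation does not remove it. Put
\[
\cN_\pm:=\{x:Px=x,\ \sS x=\pm x\},\qquad\tN_\pm:=\{\xi:\Sigma\xi=\xi,\ \tS\xi=\pm\xi\}.
\]

\begin{lemma}\label{lem:N}
We have $V\tN_\pm=\cN_\pm$, $V\tB=\cB$ and
\[
\tA\tN_-=\tN_+\supseteq\im\tB .
\]
The reduced system is internally symmetric with respect to $\tS$, and both $\Theta=\Sigma$ and $\Theta=\Sigma^{-1}$ satisfy $\tA\T\Theta+\Theta\tA\leq0$ and $\Theta\tB=\tC\T$.
\end{lemma}

\begin{proof}
If $\sS Px=\pm x$, then $\|Px\|=\|x\|$. Since $0\leq P\leq I$, this forces $Px=x$. Thus $\cN_\pm=\ker(\sS P\mp I)$. The eigenvalues $\pm1$ are retained, so \eqref{eq:VW} gives $V\tN_\pm=\cN_\pm$. By \eqref{eq:kyp} and \eqref{eq:full}, $\im\cB\subseteq\cN_+$. Hence $V\tB=\cB$ and $\im\tB\subseteq\tN_+$.

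We claim that $\cA\cN_-=\cN_+$. By \eqref{eq:full}, $\cA$ maps $\ker(\sS+I)$ onto $\ker(\sS-I)$. For $x\in\ker(\sS+I)$ we have $x\T\cA x=0$ and $\cA\T x=-\cA x$. It remains to show, for such $x$, that $Px=x$ if and only if $P\cA x=\cA x$. Either identity gives $x\T P\cA x=0$, and therefore $\cA\T Px+P\cA x=0$. This equation can be written as
\[
\cA\T(Px-x)+(P\cA x-\cA x)=0 .
\]
Since $\cA$ is invertible, either identity implies the other. This proves the claim, and $W\T V=I$ yields $\tA\tN_-=\tN_+$.

Finally, $\tS\tA=V\T\sS\cA V$ is symmetric, and $\tC=\cB\T\sS V=\tB\T\tS=\tB\T$. By \eqref{eq:VW},
\[
\tA\T\Sigma+\Sigma\tA=V\T(\cA\T P+P\cA)V\leq0 .
\]
Congruence with $\Sigma^{-1}\tS$ gives the inequality for $\Sigma^{-1}$. Also $\Theta\tB=\tB$, since $\im\tB\subseteq\tN_+$.
\end{proof}

The next lemma adapts an argument of \textsc{Pernebo} and \textsc{Silverman} \cite{PS}.

\begin{lemma}\label{lem:imag}
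Every eigenvalue of $\tA$ on the imaginary axis is an eigenvalue of $\cA$. In particular, $\tA$ is invertible, and it is Hurwitz if $\cA$ is.
\end{lemma}

\begin{proof}
Let $\mathcal E:=\ker(\tA-\ri\omega I)\neq\{0\}$ for some real $\omega$. For $\xi\in\mathcal E$ and $\Theta=\Sigma^{\pm1}$ we have $\xi^*(\tA\T\Theta+\Theta\tA)\xi=0$, whence $\tA\T\Theta\xi=-\ri\omega\Theta\xi$. Comparing dimensions gives
\[
\Sigma\mathcal E=\ker(\tA\T+\ri\omega I)=\Sigma^{-1}\mathcal E .
\]
So $\mathcal E$ is $\Sigma^2$-invariant, and it contains some $\xi\neq0$ with $\Sigma\xi=\sigma\xi$.

Put $x:=V\xi$, $w:=W\xi$ and $Q:=\sS P\sS$. Then $Px=\sigma w$, $Qw=\sigma x$ and $\re w^*\cA x=0$. The matrices $\cA\T P+P\cA$ and $\cA Q+Q\cA\T=\sS(\cA\T P+P\cA)\sS$ are semidefinite, and their forms vanish at $x$ and $w$ respectively. Hence
\[
P\cA x=-\sigma\cA\T w,\qquad Q\cA\T w=-\sigma\cA x .
\]
It follows that $(\sS P)^2\cA x=QP\cA x=\sigma^2\cA x$. All eigenvalues of $\sS P$ of modulus $\sigma$ are retained, so $\cA x\in\im V$. Therefore $\cA x=VW\T\cA x=V\tA\xi=\ri\omega x$.

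For the last assertion, note that $\tA$ has no eigenvalues with positive real part, by Lemma~\ref{lem:N}.
\end{proof}

A dissipative realization of $\tG$ can now be written down without any further eigenvalue computation. Note that $\tN_+$ is spanned by coordinate vectors and that $\kappa:=\dim\tN_+\geq m$.

\begin{proposition}\label{prop:explicit}
Define
\[
\begin{aligned}
M_0&:=\tfrac12\tA^{-\top}(\Sigma^{-1}+\tS)\tA^{-1},&\qquad K_0&:=\tfrac12(\Sigma^{-1}-\tS),\\
D_0&:=-\tfrac12\big(\Sigma^{-1}\tA^{-1}+\tA^{-\top}\Sigma^{-1}\big),&B_0&:=\tS\tA^{-1}\tB .
\end{aligned}
\]
Delete from $M_0,D_0,K_0$ the rows and columns, and from $B_0$ the rows, that belong to $\tN_+$. The result is a dissipative second order realization of $\tG$ of order $r^-+r^+-\kappa$.
\end{proposition}

\begin{proof}
Since $\Sigma^{-1}\geq I$, we have $M_0,K_0\geq0$, with $\ker K_0=\tN_+$ and $\ker M_0=\tA\tN_-=\tN_+$. Also
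\[
D_0=-\tfrac12\tA^{-\top}(\tA\T\Sigma^{-1}+\Sigma^{-1}\tA)\tA^{-1}\geq0 .
\]
For $\xi\in\tN_+$ we have $\tA^{-1}\xi\in\tN_-$, which is orthogonal to $\tN_+$. Thus $\xi\T D_0\xi=0$, and so $D_0\xi=0$. Likewise $\im B_0\subseteq\tN_-$. Hence the deleted rows and columns are zero, and the remaining matrices satisfy $M,K>0$ and $D\geq0$.

Using $\tA^{-\top}\tS=\tS\tA^{-1}$, we get $M_0\tA+D_0=-K_0\tA^{-1}$. This is equivalent to the factorization
\[
s^2M_0+sD_0+K_0=(sM_0-K_0\tA^{-1})(sI-\tA).
\]
Now $M_0\tB=0$. Since $\im\tA^{-1}\tB\subseteq\tN_-$, we also have $-K_0\tA^{-1}\tB=B_0$ and $\tC\tA^{-1}\tB=0$. Thus $X(s):=(sI-\tA)^{-1}\tB$ satisfies
\[
(s^2M_0+sD_0+K_0)X(s)=B_0,\qquad sB_0\T X(s)=s\,\tC\tA^{-1}(sI-\tA)^{-1}\tB=\tG(s).
\]
Deleting the zero rows and columns gives the claim.
\end{proof}

\begin{theorem}\label{thm:red}
Let \eqref{eq:so} be dissipative with $\rank B=m$, and let $\tG$ be the transfer function of any reduced system \eqref{eq:red}.
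\begin{enumerate}[a)]
\item $\tG$ has a dissipative second order realization. The least order is given by Theorem~\ref{thm:main}, and
\[
\nu(\tG)\leq\min\{\nus(\tG)+m,\ r^-+r^+-m\}.
\]
\item If \eqref{eq:so} is asymptotically stable, then such a realization of order $\nu(\tG)$ can be chosen asymptotically stable.
\item If $D>0$, then $\tG$ has a strictly dissipative second order realization, and the bound in a) holds for $\nud(\tG)$.
\end{enumerate}
These realizations have the transfer function $\tG$ exactly, so the error bound of Theorem~\ref{thm:gap} applies to them unchanged.
\end{theorem}

\begin{proof}
The function $\tG$ is invertible, since $\tC\tB=\cC\cB>0$. Its McMillan degree is at most $r^-+r^+$. So a) follows from Proposition~\ref{prop:explicit} and Corollary~\ref{cor:bounds}. Part b) follows from Lemma~\ref{lem:imag} and Theorem~\ref{thm:main}.

For c) we verify the conditions of Theorem~\ref{thm:variants}~b). If $D>0$, then $\cA$ is Hurwitz, and hence so is $\tA$. From $V\tB=\cB$ we get $\tC\tA\tB=\cC\cA\cB=-B\T DB<0$. Let $\widetilde\Phi$ be the function $\Phi$ of the reduced system. Let $\omega\in\R$ and $u\in\R^m$, and put
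\[
b:=\tA^{-1}\tB u\in\tN_-,\qquad\xi:=(\ri\omega I-\tA)^{-1}b .
\]
Then $\tA\xi=\ri\omega\xi-b$. For $\Theta=\Sigma^{\pm1}$ we have $\Theta b=b=-\tS b$, and therefore
\[
\re\xi^*\Theta\tA\xi=\re b\T\tS\xi=b\T\tS\tA(-\omega^2I-\tA^2)^{-1}b=u\T\widetilde\Phi(-\omega^2)u .
\]
This number is nonpositive. Suppose that it vanishes. Then $(\tA\T\Theta+\Theta\tA)\xi=0$ for both choices of $\Theta$. Subtracting the two equations shows that $z:=(\Sigma^{-1}-\Sigma)\xi$ satisfies $\tA\T z=-\ri\omega z$. Thus $z=0$, that is, $\xi\in\tN_-+\tN_+$.

Consequently $x:=V\xi$ satisfies $Px=x$, and
\[
x^*(\cA\T+\cA)x=x^*(\cA\T P+P\cA)x=\xi^*(\tA\T\Sigma+\Sigma\tA)\xi=0 .
\]
Since $D>0$, the velocity part of $x$ is zero, and so $\xi\in\tN_-$. Then $\tA\xi=\ri\omega\xi-b$ lies in both $\tN_+$ and $\tN_-$. Hence $\xi=0$, $b=0$ and $u=0$. This proves $\widetilde\Phi(-\omega^2)<0$. The bound follows from Corollary~\ref{cor:bounds}.
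\end{proof}

\section{Optimality of the order bounds}\label{sec:sharp}

The bound $2r-m$ cannot be improved, even if approximation and indefinite damping are both allowed.

\begin{theorem}\label{thm:sharp}
Let $r\geq m\geq1$. There are an asymptotically stable dissipative system \eqref{eq:so}, with transfer function $\bG_*$, and a number $\delta>0$ with the following properties.
\begin{enumerate}[a)]
\item The system has exactly $r$ nonzero characteristic values of each sign, and $\nus(\bG_*)=\nu(\bG_*)=2r-m$.
\item Every system \eqref{eq:so} of order less than $2r-m$, dissipative or not, has gap distance at least $\delta$ from $\bG_*$.
\end{enumerate}
Hence no method returning second order models of order less than $2r-m$ has an error bound that vanishes with the characteristic values beyond the $r$ largest of each sign.
\end{theorem}

\begin{proof}
\emph{Step 1: The system.} For an integer $\ell\geq0$, put $\bg_\ell:=1/\bz_\ell$, where
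\[
\bz_\ell(s):=s+\frac1s+\ell+1+\sum_{j=1}^\ell\frac1{s+\ell+1+j}-\sum_{j=1}^\ell\frac1{s+j}.
\]
We have $\re\bz_\ell(s)\geq1$ for $\re s\geq0$, $s\neq0$. So $\bg_\ell$ is admissible, without imaginary poles. As $\tau\to0$ or $\tau\to\infty$, the sum $\bz_\ell(\tau)+\bz_\ell(-\tau)$ has a positive limit, while the product $\bz_\ell(\tau)\bz_\ell(-\tau)$ tends to $-\infty$. Their quotient is $\bg_\ell(\tau)+\bg_\ell(-\tau)$, so \eqref{eq:end} holds.

Let $\Delta_a:=\diag(\ell+2,\dots,2\ell+1)$, $\Delta_b:=\diag(1,\dots,\ell)$ and $e:=(1,\dots,1)\T\in\R^\ell$. A Schur complement shows that $\bg_\ell$ has the internally symmetric realization
\[
S=\diag(-1,-I_\ell,I_\ell,1),\qquad
S\cA=\begin{bmatrix}0&0&0&-1\\0&\Delta_a&0&-e\\0&0&-\Delta_b&-e\\-1&-e\T&-e\T&-\ell-1\end{bmatrix},\qquad
\cB=\cC\T=\begin{bmatrix}0\\0\\0\\1\end{bmatrix}.
\]
It is minimal, since $\bz_\ell$ has $2\ell+2$ poles including infinity.

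Now let $\ell:=r-m$ and $\bG_*:=\diag(\bg_\ell,\bg_0,\dots,\bg_0)$, of size $m\times m$. Then $N^-=N^+=r$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:bounds}, $\bG_*$ has an asymptotically stable dissipative realization of order $\nu(\bG_*)\leq2r-m$. By Theorem~\ref{thm:gap}, discarding only its zero characteristic values leaves a minimal realization, so there are exactly $r$ nonzero values of each sign.

\emph{Step 2: Exact realizations.} Put $\tau:=\ell+1$. For an internally symmetric system, consider
\[
\Xi:=\begin{bmatrix}S(\cA+\tau I)&S\cB\\ \cB\T S&0\end{bmatrix}.
\]
For the realization of $\bg_\ell$, the restriction of $S(\cA+\tau I)$ to $\ker\cC$ is $\diag(-\tau,\ \Delta_a-\tau I,\ \tau I-\Delta_b)$. It has $2\ell$ positive eigenvalues. By \eqref{eq:border}, the minimal realization of $\bG_*$ has $\np(\Xi)=2\ell+m=2r-m$.

For the companion form of a system of order $n$, on the other hand, the position and input coordinates give the principal submatrix $\diag(-\tau K,0)\leq0$ of $\Xi$, which has size $n+m$. Hence $\np(\Xi)\leq n$. By Lemma~\ref{lem:loewner}~b), the same holds for a minimal realization of that system. This proves a).

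\emph{Step 3: Approximations.} Suppose that transfer functions $\bG_i$ of systems of order less than $2r-m$ converge to $\bG_*$ in the gap metric. Then suitable right coprime factors converge in $H^\infty$ \cite{GS,Vid}. Fix distinct points $s_1,\dots,s_{2r}>0$. They are not poles of $\bG_*$, so $\bG_i\to\bG_*$ uniformly in complex neighborhoods of these points. The derivatives converge there as well.

For minimal realizations of these functions, form $\diag(X,I)\T\,\Xi\,\diag(X,I)$ with $X$ as in Lemma~\ref{lem:loewner}~a). By that lemma, the matrices for $\bG_i$ converge to the matrix for $\bG_*$, which has $2r-m$ positive eigenvalues. By Step~2, each matrix for $\bG_i$ has fewer. This contradicts the lower semicontinuity of $\np$ and proves b).
\end{proof}

The second bound is attained as well, and condition \eqref{eq:end} is a real restriction.

\begin{example}\label{ex:two}
For $d\geq0$, consider
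\[
M=I_2,\qquad D=\begin{bmatrix}1&1\\1&d\end{bmatrix},\qquad K=\begin{bmatrix}1&2\\2&5\end{bmatrix},\qquad B=\begin{bmatrix}0\\1\end{bmatrix}.
\]
The transfer function is $\bg=1/\bz$, where
\[
\bz(s)=s+\frac1s+d+\frac{3s}{s^2+s+1},\qquad\bz(\tau)+\bz(-\tau)=2d-\frac{6\tau^2}{\tau^4+\tau^2+1}.
\]
It is admissible of McMillan degree $4$, and $\nus(\bg)=2$. If $d\geq1$, then $D\geq0$ and $\nu(\bg)=2$. If $d=0$, then \eqref{eq:end} fails, so there is no dissipative realization of any order.

Let $0<d<1$. Then \eqref{eq:end} holds. In the companion form, $S(\cA+I)$ is congruent to $\diag(-K,\bL(-1))$, and $\bL(-1)>0$. Further,
\[
\bg(1)+\bg(-1)=\frac1{3+d}-\frac1{5-d}>0 .
\]
By \eqref{eq:formula} and Corollary~\ref{cor:bounds}, $\nu(\bg)=3$. For $d=4/7$, a realization of this order is
\[
M=\begin{bmatrix}6&1&1\\1&3&1\\1&1&1\end{bmatrix},\quad
D=\frac17\begin{bmatrix}2\\-5\\2\end{bmatrix}\begin{bmatrix}2\\-5\\2\end{bmatrix}\T,\quad
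K=\begin{bmatrix}1&1&1\\1&3&1\\1&1&6\end{bmatrix},\quad
B=\begin{bmatrix}1\\1\\1\end{bmatrix}.
\]
Indeed, $\bL(s)(1,s,s^2)\T=\big(s^4+\tfrac{11}7s^3+\tfrac{39}7s^2+\tfrac{11}7s+1\big)B$.

For $0<d<1$, the function $\bg I_m$ has $\nus=2m$ and $\nu=3m=\nus+m$. By Theorems~\ref{thm:main} and~\ref{thm:gap}, it is the transfer function of a reduced system with $r=2m$. It has no negative real zeros, so the ordering condition of \cite{DRV} holds trivially. Thus that condition does not guarantee semidefinite damping at order $r$.
\end{example}

\section{Numerical aspects}\label{sec:num}

The large-scale part of the computation is the one in \cite{DRV}. All further steps involve matrices whose size is at most twice the number of retained states.

\medskip\noindent
{\bf Procedure: Truncation and recovery of a dissipative second order model.}
\begin{enumerate}[1)]
\item Compute the reduced system \eqref{eq:red}. If order $r^-+r^+-\kappa$ is acceptable, return the matrices of Proposition~\ref{prop:explicit}.
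\item Otherwise pass to a minimal realization, and form the pair $(G_0,G_1)$ of Corollary~\ref{cor:signs}. Compute its canonical form, and read off $k=\nu(\tG)$ from \eqref{eq:count}.
\item Append $2k-N$ decoupled real modes as in \eqref{eq:aug}. This adds small eigenvalues of positive type and large eigenvalues of negative type to the pair, after which $\lambda_j^+\leq\lambda_j^-$ for all $j$.
\item Let $Y$ consist of the columns of $\hB$, the first basis vector of each block \eqref{eq:block}, and the sums of the basis vectors belonging to $\lambda_j^+$ and $\lambda_j^-$, all expressed in the coordinates of \eqref{eq:aug}. Return the matrices \eqref{eq:MDK}.
\end{enumerate}
Steps 2)--4) require that $\tC\tA\tB<0$ and that $G_0^{-1}G_1$ is diagonalizable. If the inequalities in Step~3) are strict, the resulting damping matrix is positive definite. In degenerate cases, the realization of least order is obtained through the limit in Lemma~\ref{lem:finsler}, while Step~1) remains explicit. We have not studied rounding errors, and we report no numerical experiments.

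The triple chain example in \cite[Sec.~8]{DRV} has $m=1$ and $D>0$. The reduced model reported there has order $150$, and its damping matrix has a negative eigenvalue. In exact arithmetic, Theorem~\ref{thm:red} shows that the same reduced transfer function has a realization of order at most $151$ with positive definite mass, damping and stiffness matrices.

\section{Conclusion}

Dissipative second order systems are characterized among the admissible functions by the sign condition \eqref{eq:end}, and their least order is given by \eqref{eq:formula}. Positive real balanced truncation stays within this class, so the damping matrix can always be kept positive semidefinite, or positive definite, without any loss in the gap metric error bound. The cost is at most $m$ degrees of freedom more than with indefinite damping. The total never exceeds $2r-m$, and no method with an error bound of this kind can guarantee less.

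\end{document}
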